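# A Computer-Free Lower Bound for the Euclidean TSP Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta$ be the constant in the Beardwood–Halton–Hammersley theorem for the plane. Dong and Cao recently proved $0.6421\le\beta\le0.8810$ by computer, and obtained $0.6536\le\beta\le0.8749$ with high probability by sampling. We give a short proof that $\beta>0.6536$. This recovers both of their lower bounds and makes the stronger one unconditional. The only numerical inputs are three values of the error function and elementary constants. The result is partial: we do not reprove their upper bounds.

## 1. Introduction

Write $\mathsf{TSP}(X)$ for the length of a shortest closed tour through a finite planar set $X$. For random points, this length has the following growth rate.

**Theorem 1 (Beardwood, Halton and Hammersley 1959).** *There is a constant $\beta$ such that, for independent uniform points $X_1,X_2,\ldots$ in $[0,1]^2$,*
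$$\mathsf{TSP}(X_1,\ldots,X_n)/\sqrt n\to\beta\quad\text{almost surely.}$$

Experiments put $\beta$ near $0.7124$. The main theorem of Dong and Cao (2026) has two parts:

- The inequality $0.6421\le\beta\le0.8810$ holds.
- The inequality $0.6536\le\beta\le0.8749$ holds with probability at least $1-2\times10^{-4}$ over their sampling procedure.

We prove the following.

**Theorem 2 (Main result).** *The Euclidean TSP constant satisfies $\beta>0.6536$.*

Theorem 2 contains the lower half of both parts, with no probability of failure. **It falls short of the whole theorem of Dong and Cao.** We have not found a simpler proof of the upper bounds $0.8810$ and $0.8749$, and they are not proved here.

The proof fixes a length $r$ and splits each edge of the tour as
$$|e|=\min\{|e|,r\}+(|e|-r)_+ .\tag{1}$$
We bound the first parts using the fact that a tour is connected, and the second parts using the fact that every point has two tour neighbors. Dividing each second part equally between its endpoints already gives $0.6421$. To reach $0.6536$, we let each endpoint claim as much of it as that endpoint needs, and subtract what is claimed twice.

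Section 2 discusses earlier work, and Section 3 proves Theorem 2. Section 4 records what remains of the upper bounds.

## 2. Literature Review

Beardwood et al. (1959) obtained $\beta\ge5/8$ by comparing the two tour edges at a point with the distances to its two nearest neighbors. Steinerberger (2015) proposed a correction for isolated triples, which Gaudio and Jaillet (2020) repaired and sharpened to $0.6277$. The closest work to ours is that of Dong and Cao (2026), who add a correction for isolated clusters of each size. They bound the terms for sizes three to five on grids of dimension up to seven, and estimate the terms up to size ten by importance sampling. Our argument needs no enumeration of clusters.

The known upper bounds come from strips. The original value $0.9212$ was lowered with computer assistance to $0.9038$ by Carlsson and Yu, to $0.90367$ by Gaudio and Guan (2026), and then by Dong and Cao.

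Our ingredients are classical.

- Counting edges above a threshold and integrating is used by Dong and Cao, and earlier by Avram and Bertsimas (1992) for spanning trees.
- Lemma 2 rests on the observation of Toussaint (1980) that the relative neighborhood graph contains a minimum spanning tree. Devroye (1988) computed the expected size of that graph.
- Combining a spanning-tree bound with degree constraints goes back to Held and Karp (1970).
- The claims in Lemma 3 resemble the control zones of Jünger and Pulleyblank (1993), except that they may overlap.

We have not seen these ideas combined through (1) to bound $\beta$.

## 3. Derivation of the Lower Bound

Section 3.1 bounds the two terms of (1) for an arbitrary tour, and Section 3.2 takes expectations. Sections 3.3 and 3.4 evaluate the resulting formulas.

### 3.1. Preliminaries

Let $\mathcal P$ be a Poisson process of intensity one in the plane. Put $Q_t=[0,t]^2$ and $\mathcal P_t=\mathcal P\cap Q_t$. We quote two standard facts.

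**Lemma 1.**

(a) *(Beardwood et al. 1959; Steele 1997.) As $t\to\infty$, we have $\mathbb E[\mathsf{TSP}(\mathcal P_t)]/t^2\to\beta$.*

(b) *(Mecke equation; Last and Penrose 2018, Theorem 4.4.) For measurable $f\ge0$,*
$$\mathbb E\sum_{\substack{x_1,\ldots,x_k\in\mathcal P\\ \text{distinct}}}f(x_1,\ldots,x_k,\mathcal P)=\int\mathbb E f\bigl(x_1,\ldots,x_k,\mathcal P\cup\{x_1,\ldots,x_k\}\bigr)\,dx_1\cdots dx_k .$$

We use (b) only for $k=1,2$. Throughout, $r>0$ is fixed, $|uv|$ is the distance from $u$ to $v$, and
$$a=\frac{2\pi}{3}-\frac{\sqrt3}{2}=1.228369\ldots$$

**Definition 1.** The *lune* of $u$ and $v$ is the set of points $w$ with $\max\{|uw|,|vw|\}<|uv|$. Its area is $a|uv|^2$. Two points of a finite set $X$ are *relative neighbors* if their lune contains no point of $X$. Let $m(s)$ be the number of unordered pairs of relative neighbors at distance at most $s$.

**Lemma 2.** *Every tour $T$ through a finite set $X$ with $|X|\ge3$ satisfies*
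$$\sum_{e\in T}\min\{|e|,r\}\ge\int_0^r\bigl(|X|-1-m(s)\bigr)\,ds .$$

*Proof.* Fix $s$, and let $G$ be the graph on $X$ whose edges are the $m(s)$ pairs of Definition 1. Any $u,v\in X$ with $|uv|\le s$ are connected in $G$, by induction on $|uv|$. Indeed, either $uv$ is an edge of $G$, or its lune contains some $w\in X$, and then $uw$ and $wv$ are both shorter than $uv$.

Remove one edge from $T$. Among the remaining $|X|-1$ edges, those of length at most $s$ form a forest, and each of its trees lies in one component of $G$. The forest therefore has at least as many components as $G$, so it has at most $m(s)$ edges. Hence at least $|X|-1-m(s)$ edges of $T$ are longer than $s$. Integrate over $s\in[0,r]$. ∎

**Definition 2.** For $v\in\mathcal P$, let $\rho_1(v)\le\rho_2(v)$ be the distances from $v$ to the two nearest other points of $\mathcal P$, and set
$$\delta(v)=(\rho_1(v)-r)_++(\rho_2(v)-r)_+ .$$
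For distinct $u,v\in\mathcal P$, let $\omega(u,v)$ be the length of the set
$$\{s:\ 0<s<|uv|-r,\quad r+s<\rho_2(u),\quad |uv|-s<\rho_2(v)\}.$$
The substitution $s\mapsto|uv|-r-s$ shows that $\omega$ is symmetric.

**Lemma 3.** *Every tour $T$ through a finite set $X\subset\mathcal P$ with $|X|\ge3$ satisfies*
$$\sum_{e\in T}(|e|-r)_+\ge\frac12\sum_{v\in X}\delta(v)
\qquad\text{and}\qquad
\sum_{e\in T}(|e|-r)_+\ge\sum_{v\in X}\delta(v)-\sum_{\{u,v\}\subset X}\omega(u,v).$$

*Proof.* Attach to each tour edge $uv$ the interval $J=(0,|uv|-r)$, which is empty if $|uv|\le r$. Let $u$ claim those $s\in J$ with $r+s<\rho_2(u)$, and let $v$ claim those with $|uv|-s<\rho_2(v)$. The claim of $v$ has length
$$(\min\{|uv|,\rho_2(v)\}-r)_+,$$
and likewise for $u$.

The two tour edges at $v$ lead to different points. The shorter thus has length at least $\rho_1(v)$, and the longer has length at least $\rho_2(v)$. So the two claims of $v$ total at least $\delta(v)$.

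On the other hand, the two claims on an edge $uv$ total at most $2|J|$. They also total at most $|J|+\omega(u,v)$, since their intersection has length $\omega(u,v)$. Summing over the edges, and using $\omega\ge0$ for pairs outside the tour, gives both inequalities. ∎

### 3.2. The lower bound

For $s_1,s_2>0$, take two disks of radii $r+s_1$ and $r+s_2$ whose centers are $r+s_1+s_2$ apart. Let $p(s_1,s_2)$ be the probability that each disk contains at most one point of $\mathcal P$. Define
$$
\begin{aligned}
S(r)&=\int_0^r\Bigl(1-\frac{\pi}{2a}\bigl(1-e^{-as^2}\bigr)\Bigr)ds,\\
D(r)&=\int_r^\infty(2+\pi s^2)e^{-\pi s^2}\,ds,\\
W(r)&=\pi\int_0^\infty\!\!\int_0^\infty(r+s_1+s_2)\,p(s_1,s_2)\,ds_1\,ds_2 .
\end{aligned}
$$

**Theorem 3.** *For every $r>0$,*
$$\beta\ge S(r)+\tfrac12D(r)\tag{2}$$
*and*
$$\beta\ge S(r)+D(r)-W(r).\tag{3}$$

*Proof.* Apply (1) and Lemmas 2 and 3 to a shortest tour through $X=\mathcal P_t$. We have $\mathbb E|X|=t^2$, and we evaluate the other three terms by Lemma 1(b).

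First, let $s\le r$ and count ordered pairs $(u,v)$ of relative neighbors with $|uv|\le s$. If $u$ is farther than $r$ from the boundary of $Q_t$, the lune lies in $Q_t$ and is empty with probability $e^{-a|uv|^2}$. The remaining pairs number at most $4rt\cdot\pi r^2$ in expectation. Halving the count gives
$$\mathbb E\,m(s)\le\frac{t^2}{2}\int_0^s2\pi x\,e^{-ax^2}dx+2\pi r^3t=t^2\,\frac{\pi}{2a}\bigl(1-e^{-as^2}\bigr)+2\pi r^3t .$$
The right side in Lemma 2 therefore has expectation at least $t^2S(r)-O(t)$.

Second, a point added to $\mathcal P$ has $\Pr(\rho_1>s)=e^{-\pi s^2}$ and $\Pr(\rho_2>s)=(1+\pi s^2)e^{-\pi s^2}$. Integrating over $s>r$ gives
$$\mathbb E\sum_{v\in X}\delta(v)=t^2D(r).$$

Third, add two points $u,v$ at distance $x>r$, and let $0<s<x-r$. The disk of radius $r+s$ about $u$ misses $v$, and the disk of radius $x-s$ about $v$ misses $u$. So the conditions defining $\omega(u,v)$ hold at $s$ with probability $p(s,x-r-s)$. Letting $v$ range over the whole plane, we get
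$$\mathbb E\sum_{\{u,v\}\subset X}\omega(u,v)\le\frac{t^2}{2}\int_r^\infty2\pi x\int_0^{x-r}p(s,x-r-s)\,ds\,dx=t^2W(r).$$

Lemmas 2 and 3 do not apply when $|X|\le2$. In that case the claimed lower bounds on the tour length are at most $r+4(\sqrt2\,t+R)$, where $R$ is the distance from the origin to the second-nearest point of $\mathcal P$ in the negative quadrant. Since $\mathbb ER<\infty$, this case contributes an error of $O(t)$. Divide by $t^2$ and apply Lemma 1(a). ∎

### 3.3. The bound 0.6421

In terms of the error function,
$$S(r)=r-\frac{\pi}{2a}\Bigl(r-\frac{\sqrt\pi}{2\sqrt a}\operatorname{erf}(\sqrt a\,r)\Bigr),\qquad
D(r)=\frac54\operatorname{erfc}(\sqrt\pi\,r)+\frac r2e^{-\pi r^2}.$$
From now on, take $r=0.92$. Then
$$\operatorname{erf}(\sqrt a\,r)=0.850699\ldots,\qquad \operatorname{erfc}(\sqrt\pi\,r)=0.021105\ldots,\qquad e^{-\pi r^2}=0.070015\ldots,$$
and so
$$S(r)>0.61339,\qquad D(r)>0.05858.\tag{4}$$
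Inequality (2) now gives $\beta>0.64268$. This proves the deterministic lower bound of Dong and Cao without using $W$.

### 3.4. The bound 0.6536

To bound $W(r)$, we shrink the two disks so that their overlap no longer depends on $s_1$ and $s_2$. Put
$$\lambda=ar^2,\qquad \alpha_0=(\pi-a)r^2,\qquad \mu=\Bigl(\frac{4\pi}{3}+\sqrt3\Bigr)r,\qquad \alpha(s)=\alpha_0+\mu s+\pi s^2 .$$

**Lemma 4.** *For all $s_1,s_2>0$,*
$$p(s_1,s_2)\le e^{-\lambda-\alpha(s_1)-\alpha(s_2)}\Bigl[\bigl(1+\alpha(s_1)\bigr)\bigl(1+\alpha(s_2)\bigr)+\lambda\Bigr].$$

*Proof.* Center the two disks $B_1$ and $B_2$ at $(-r/2-s_1,0)$ and $(r/2+s_2,0)$. They contain the disks of radius $r$ about $(-r/2,0)$ and $(r/2,0)$, respectively. Hence both contain the lune $L$ of these two points, which has area $\lambda$. Let $U_1$ be the part of $B_1\setminus L$ to the left of the vertical axis, and let $U_2$ be the part of $B_2\setminus L$ to the right.

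The axis cuts a cap of height $r/2$ from each disk. In a disk of radius $\rho$, such a cap has area
$$c(\rho)=\int_0^{r/2}2\sqrt{2\rho x-x^2}\,dx .$$
This function is concave in $\rho$, with $c(r)=\lambda/2$ and $c'(r)=(2\pi/3-\sqrt3)r$. Bounding it by its tangent at $r$ gives
$$|U_i|=\pi(r+s_i)^2-c(r+s_i)-\lambda/2\ge\alpha(s_i).$$

The sets $L,U_1,U_2$ are disjoint. Suppose each disk contains at most one point. Then either $L$ is empty and each $U_i$ contains at most one point, or $L$ contains one point and both $U_i$ are empty. Thus
$$p(s_1,s_2)\le e^{-\lambda}\prod_{i=1}^2(1+|U_i|)e^{-|U_i|}+\lambda e^{-\lambda}\prod_{i=1}^2e^{-|U_i|}.$$
Both $(1+x)e^{-x}$ and $e^{-x}$ decrease for $x\ge0$, so we may replace $|U_i|$ by $\alpha(s_i)$. ∎

*Proof of Theorem 2.* The bound in Lemma 4 is a sum of two products, so its double integral factors. Define
$$M_k=\int_0^\infty s^ke^{-\mu s-\pi s^2}ds,\qquad N_k=\int_0^\infty s^k\bigl(1+\alpha(s)\bigr)e^{-\mu s-\pi s^2}ds .$$
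Then
$$W(r)\le\pi e^{-\lambda-2\alpha_0}\Bigl[N_0(rN_0+2N_1)+\lambda M_0(rM_0+2M_1)\Bigr].\tag{5}$$

Completing the square gives
$$M_0=\tfrac12e^{\mu^2/(4\pi)}\operatorname{erfc}\Bigl(\frac{\mu}{2\sqrt\pi}\Bigr).$$
Integration by parts gives $\mu M_0+2\pi M_1=1$, and $\mu M_k+2\pi M_{k+1}=kM_{k-1}$ for $k\ge1$. These relations determine $M_1$ and $M_2$, and they yield
$$N_0=\Bigl(\frac32+\alpha_0\Bigr)M_0+\frac\mu2M_1,\qquad N_1=(2+\alpha_0)M_1+\frac\mu2M_2 .$$

At $r=0.92$ we have $\alpha_0=1.619351\ldots$ and $\mu=5.447173\ldots$. Table 1 lists the remaining quantities.

**Table 1.** Quantities needed for (5) at $r=0.92$.

| Quantity | Value | Upper bound used |
|---|---|---|
| $\lambda$ | $1.039692\ldots$ | $1.04$ |
| $\pi e^{-\lambda-2\alpha_0}$ | $0.043557\ldots$ | $0.04356$ |
| $M_0$ | $0.157847\ldots$ | $0.15785$ |
| $M_1$ | $0.022310\ldots$ | $0.02232$ |
| $M_2$ | $0.005780\ldots$ | $0.00579$ |
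| $N_0$ | $0.553144\ldots$ | $0.5532$ |
| $N_1$ | $0.096492\ldots$ | $0.0966$ |

Substituting the last column into (5) gives
$$W(r)<0.04356\,(0.38843+0.03117)<0.01828 .$$
Together with (3) and (4), this yields
$$\beta>0.61339+0.05858-0.01828=0.65369>0.6536 .\qquad∎$$

## 4. The Upper Bound

We prove no new upper bound. Dong and Cao divide the plane into strips and choose the visiting order within blocks of five points. Their value $0.8810$ comes from a machine-evaluated sum over $12^5\cdot20^6$ cells, before symmetry reductions. Their value $0.8749$ comes from $5\times10^6$ random samples. We have neither replaced nor repeated these computations.

If those two computations are accepted, Theorem 2 can replace the whole lower-bound section of their paper. Their two statements then improve as follows:

- The deterministic bounds become $0.6536<\beta\le0.8810$.
- The interval $[0.6536,\,0.8749]$ has failure probability at most $10^{-4}$, since only its upper end still depends on sampling.

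## 5. Conclusion

Splitting every edge at one length lets connectivity and the degree condition bound separate parts of the tour. The resulting expectations involve only one or two points at a time, and they reduce to Gaussian integrals. This proves $\beta>0.6536$ without grids or sampling. A comparably short proof of $\beta\le0.8810$ remains open.

## Disclosure of AI Use

This paper was written by an AI model.

## Code and Data

No program was run and no data were used. The decimals in Section 3 were calculated from the displayed formulas and can be checked on a calculator that has the error function.

## References

Avram F, Bertsimas D (1992) The minimum spanning tree constant in geometrical probability and under the independent model: A unified approach. *Ann. Appl. Probab.* 2(1):113–130.

Beardwood J, Halton JH, Hammersley JM (1959) The shortest path through many points. *Proc. Cambridge Philos. Soc.* 55:299–327.

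Carlsson JG, Yu J. A new upper bound for the Euclidean TSP constant. *INFORMS J. Comput.*, doi:10.1287/ijoc.2024.0538.

Devroye L (1988) The expected size of some graphs in computational geometry. *Comput. Math. Appl.* 15(1):53–64.

Dong Z, Cao J (2026) New bounds for the Euclidean TSP constant. arXiv:2610.02809.

Gaudio J, Guan CK (2026) An improved upper bound for the Euclidean TSP constant using band crossovers. arXiv:2602.11250.

Gaudio J, Jaillet P (2020) An improved lower bound for the traveling salesman constant. *Oper. Res. Lett.* 48:67–70.

Held M, Karp RM (1970) The traveling-salesman problem and minimum spanning trees. *Oper. Res.* 18(6):1138–1162.

Jünger M, Pulleyblank WR (1993) Geometric duality and combinatorial optimization. *Jahrbuch Überblicke Mathematik 1993* (Vieweg).

Last G, Penrose M (2018) *Lectures on the Poisson Process* (Cambridge University Press).

Steele JM (1997) *Probability Theory and Combinatorial Optimization* (SIAM).

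Steinerberger S (2015) New bounds for the traveling salesman constant. *Adv. Appl. Probab.* 47(1):27–36.

Toussaint GT (1980) The relative neighbourhood graph of a finite planar set. *Pattern Recognition* 12:261–268.
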